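\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\rs}{\mathrm{rs}}

\begin{document}
\title{Poisson linearization in Denjoy--Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linearization problem for Poisson structures with semisimple isotropy in the quasianalytic Denjoy--Carleman classes. In any such class other than the analytic one, all Poisson structures with a given semisimple linear part can be linearized if and only if the Lie algebra is compact. The positive half does not need quasianalyticity, and gives Conn's theorem in the Gevrey classes with no loss of index.
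\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{linearization problem} of Poisson geometry. If a Poisson structure $\pi$ vanishes at a point, its first derivatives there form a Lie algebra $\g$, the \emph{isotropy algebra}. One asks whether a change of coordinates turns $\pi$ into the linear Poisson structure $\pi_{\g}$ on $\g^*$. When this is so for every $\pi$ with isotropy $\g$, the Lie algebra is called \emph{nondegenerate}. The notion depends on the class of functions to which $\pi$ and the coordinates are required to belong.

The problem was posed by A.~Weinstein \cite{Wein83}, who proved that semisimple Lie algebras are formally nondegenerate, and that $\mathfrak{sl}_2(\R)$ is smoothly degenerate. J.~Conn showed that all semisimple Lie algebras are analytically nondegenerate \cite{Conn84}, and that the compact ones are smoothly nondegenerate \cite{Conn85}. Geometric approaches to these two theorems are due to N.~T.~Zung \cite{Zung} and to M.~Crainic and R.~Fernandes \cite{CrFer}, respectively, and a finitely differentiable version to P.~Monnier and Zung \cite{MonZung}. In the smooth category, algebras of real rank at least two are degenerate \cite{Wein87}. Compactness is nevertheless not necessary there: I.~M\u{a}rcu\c{t} and F.~Zeiser proved that $\mathfrak{so}(3,1)$ is smoothly nondegenerate \cite{MarZei}.

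Between the analytic and the smooth functions lie the \emph{Denjoy--Carleman classes} $\E_M$, defined by bounds $\|D^kf\|\leq C^{k+1}k!M_k$. We know of no earlier result on the linearization problem in these classes. The \emph{quasianalytic} ones, in which a germ is determined by its Taylor series, are of special interest. The smooth counterexamples just mentioned are flat perturbations of $\pi_{\g}$, and a quasianalytic class has no flat functions. One might therefore expect the analytic answer to persist. We show that it never does.

\medskip

Throughout, $M$ is a weight sequence in the sense of Definition \ref{def:weight}. Thus $\E_M$ is closed under the usual operations of calculus and is strictly larger than the analytic class. Our main result is the following classification.

\begin{theorem1}
Let $\E_M$ be a quasianalytic Denjoy--Carleman class. A real semisimple Lie algebra is nondegenerate in the class $\E_M$ if and only if it is compact.
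\end{theorem1}

The answer differs from the formal and analytic ones and, because of $\mathfrak{so}(3,1)$, from the smooth one as well. Theorem 1 is the conjunction of two stronger statements. The first covers the Gevrey classes too.

\begin{theorem2}
Let $M$ be any weight sequence, and let $\pi$ be a Poisson structure of class $\E_M$ which vanishes at a point with compact semisimple isotropy. Then $\pi$ is linearized around that point by a diffeomorphism of the same class $\E_M$.
\end{theorem2}

\begin{theorem3}
Let $M$ be any weight sequence, and let $\g$ be a noncompact real semisimple Lie algebra. There is a Poisson germ of class $\E_M$ with linear part $\pi_{\g}$ which cannot be linearized in any quasianalytic Denjoy--Carleman class.
\end{theorem3}

For Theorem 2 we approximate $\pi$ by holomorphic bivectors on thinner and thinner complex neighborhoods of a ball. Such approximations were used in small divisor problems by Moser and Zehnder \cite{Zeh}; in Denjoy--Carleman classes we construct them as V.~Thilliez does \cite{Thil20}, from almost holomorphic extensions \cite{Dyn}. The approximants are not Poisson. The point is that Newton's method still linearizes each of them up to an error of the size of its Jacobiator.

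For Theorem 3 we keep the leaves of $\pi_{\g}$ and change their symplectic forms. As in \cite{Zung}, the Casimir functions of a linearizing chart are tied to periods of the symplectic form over cycles in the complexified leaves. When $\g$ is noncompact, some of these cycles are missing from the real leaves. This allows a period to have a pole at a real leaf, while the symplectic forms remain analytic. We then let such poles accumulate at the origin. Series of this kind, and the positivity argument with which we conclude, are known tools for proving that quasianalytic functions do not extend; see \cite{ABBNZ,NSV,Rainer}.

\medskip

One case is left open. For a class which is not quasianalytic, we do not determine which noncompact semisimple Lie algebras are nondegenerate. We only observe that not all of them are (Corollary \ref{cor:analytic}).

\section{Preliminaries on Denjoy--Carleman classes}

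We write $\|D^kf(x)\|$ for the norm of the $k$-th derivative of $f$, regarded as a complex multilinear map, and $\B_R\subset\R^n$ for the closed ball of radius $R$ around $0$.

\begin{definition}\label{def:weight}\rm
A \textbf{weight sequence} is a nondecreasing, logarithmically convex sequence $M=(M_k)_{k\geq0}$ such that, for some $A\geq1$,
\[M_0=1,\qquad M_k^{1/k}\to\infty,\qquad M_{k+1}\leq A^{k+1}M_k.\]
A smooth map $f$ is of \textbf{class $\E_M$} if each point has a neighborhood on which $\|D^kf\|\leq C^{k+1}k!M_k$, for some $C$ and all $k$. The class is \textbf{quasianalytic} if it contains no nonzero flat germ.
\end{definition}

The class $\E_M$ contains the analytic functions. It is closed under products, derivatives and composition, and also under taking inverse maps and flows \cite{Kom79,Kom80}. By the Denjoy--Carleman theorem, it is quasianalytic exactly when $\sum_k M_k/((k+1)M_{k+1})=\infty$. We refer to \cite{Rainer} for background.

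\begin{example}\rm
The sequence $M_k=k!^{s-1}$, $s>1$, gives the Gevrey class of index $s$, which is not quasianalytic. The sequence $M_k=\prod_{j=1}^k\log(j+e)$ gives Denjoy's class, which is quasianalytic.
\end{example}

Quasianalyticity will be used only through the following known fact.

\begin{lemma}\label{lem:Bang}
Let $f$ be a germ at $0\in\R$ in a quasianalytic Denjoy--Carleman class. If $f^{(k)}(0)\geq0$ for all large $k$, then the Taylor series of $f$ has positive radius of convergence.
\end{lemma}
\begin{proof}
After adding $e^t$ and a polynomial, all derivatives of $f$ are positive at $0$. By a theorem of Bang (\cite{Bang}; see also \cite{NSV} and \cite[\S5]{Rainer}), all derivatives are then positive on an interval $[0,b]$. Taylor's formula gives $\sum_kf^{(k)}(0)b^k/k!\leq f(b)$.
\end{proof}

The rate at which functions of class $\E_M$ can be approximated by holomorphic ones is measured by
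\[h(w):=\min_{k\geq0}M_kw^k\in(0,1],\qquad w>0.\]
Since $M_{k+1}w^{k+1}\leq Aw\,M_k(Aw)^k$, we have
\begin{equation}\label{eq:h}
h(w)\leq Aw\,h(Aw).
\end{equation}

We regard a bivector $\sigma$ on an open subset of $\R^n$ or $\C^n$ as a skew matrix of functions. Its \textbf{Jacobiator} is the trivector
\[J(\sigma)_{ijk}:=\sum_l\big(\sigma_{il}\partial_l\sigma_{jk}+\sigma_{jl}\partial_l\sigma_{ki}+\sigma_{kl}\partial_l\sigma_{ij}\big).\]
It is a multiple of the Schouten bracket $[\sigma,\sigma]$. So it vanishes exactly when $\sigma$ is Poisson, and it commutes with pullback by local diffeomorphisms. A holomorphic map or tensor is called \textbf{real} if it commutes with complex conjugation. We work on the convex tubes
\[T(R,w):=\{z\in\C^n:\operatorname{dist}(z,\B_R)<w\}.\]

\begin{lemma}\label{lem:approx}
Let $\pi=\pi_{\g}+a$ be a Poisson structure around $\B_3$, with $\pi_{\g}$ a linear Poisson structure. Suppose that, for some $0<\varepsilon\leq1$, each coefficient of $a$, $Da$ and $D^2a$ satisfies
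\begin{equation}\label{eq:small}
\|D^kf\|\leq\varepsilon\,k!M_k\quad\text{on }\B_3,\qquad k\geq0.
\end{equation}
Then for $0<w\leq w_*:=1/(8M_1)$ there are real holomorphic bivectors $a_w$ on $T(2,w)$ such that:
\begin{enumerate}
\item $|a_w|\leq C\varepsilon$ on $T(2,w)$, and $|a_w-a|\leq C\varepsilon h(Kw)$ on $\B_2$;
\item $|a_w-a_{w/2}|\leq C\varepsilon h(Kw)$ on $T(2,w/2)$;
\item $|J(\pi_{\g}+a_w)|\leq C\varepsilon h(Kw)$ on $T(2,w)$.
\end{enumerate}
The constants $C$ and $K$ depend only on $\pi_{\g}$ and $M$.
\end{lemma}
\begin{proof}
Put $\mu_k:=M_k(4w)^k$, and let $N=N(w)$ be the first index at which $\mu_k$ is minimal. Then $N\geq1$ and $\mu_N=h(4w)$. Logarithmic convexity gives
\[1=\mu_0\geq\mu_1\geq\dots\geq\mu_N,\qquad \mu_i\mu_j\leq\mu_{i+j},\qquad N(w/2)\geq N(w).\]
For a smooth function $f$ and $z=x+iy$, set
\[f_k(z):=\tfrac{1}{k!}D^kf(x)(iy,\dots,iy),\qquad E_Nf:=f_0+\dots+f_N.\]
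We have $\partial_{x_l}f_k=(\partial_lf)_k$ and $\partial_{y_l}f_k=i(\partial_lf)_{k-1}$. Hence
\begin{equation}\label{eq:dbar}
\partial_{\bar z_l}E_Nf=\tfrac12(\partial_lf)_N,\qquad
\partial_{z_l}E_Nf=E_N\partial_lf-\tfrac12(\partial_lf)_N.
\end{equation}
If $f$ satisfies (\ref{eq:small}), then on $T(2,2w)$ we have $|f_k|\leq\varepsilon2^{-k}\mu_k$, and so $|E_Nf|\leq2\varepsilon$. Using also $\mu_{N-1}\leq\mu_N/(4w)$, we find on this tube
\[|\bar\partial E_Na|\leq C\varepsilon\mu_N,\qquad|\Delta E_Na|\leq C\varepsilon\mu_N/w.\]

On a bounded pseudoconvex domain the $\bar\partial$-equation is solvable in $L^2$, with a bound depending only on the diameter \cite[Theorem 2.2.3]{Hor}. So there is $u$ on $T(2,2w)$ with $\bar\partial u=\bar\partial E_Na$ and $\|u\|_{L^2}\leq C\varepsilon\mu_N$. After averaging $u(z)$ with $\overline{u(\bar z)}$, the holomorphic bivector
\[a_w:=E_Na-u\]
is real. Since $\Delta u=\Delta E_Na$, the interior estimate for the Laplacian on balls of radius $w$ gives
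\[|u|+w|\nabla u|\leq C\big(w^{-n}\|u\|_{L^2}+w^2\sup|\Delta u|\big)\leq C\varepsilon w^{-n}h(4w)\quad\text{on }T(2,w).\]
Let $K:=4A^{n+1}$. By (\ref{eq:h}) and (\ref{eq:dbar}),
\begin{equation}\label{eq:close}
|a_w-E_Na|+|\partial_{z_l}a_w-E_N\partial_la|\leq C\varepsilon h(Kw)\quad\text{on }T(2,w).
\end{equation}
This proves (1).

Let $N':=N(w/2)$. The sequence $M_k(2w)^k$ does not increase for $k\leq N'$. Thus, on $T(2,w/2)$,
\[|E_{N'}a-E_Na|\leq C\varepsilon\sum_{N<k\leq N'}4^{-k}M_k(2w)^k\leq C\varepsilon M_N(2w)^N\leq C\varepsilon\mu_N.\]
Together with (\ref{eq:close}), this proves (2).

Finally, $J(\pi)-J(\pi_{\g})=0$ is a sum of products $fg$, where $f$ is a coefficient of $a$ or $Da$, and $g$ is a coefficient of $a$, $\pi_{\g}$ or $D\pi_{\g}$. In each case $|g_k|\leq C2^{-k}\mu_k$. If $i,j\leq N<i+j$, then $\mu_i\mu_j\leq\mu_i\mu_{N-i}\leq\mu_N$. Therefore
\[|E_Nf\,E_Ng-E_N(fg)|\leq\sum_{i,j\leq N<i+j}|f_i||g_j|\leq C\varepsilon\mu_N.\]
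The terms $E_N(fg)$ add up to zero, and $E_N\pi_{\g}=\pi_{\g}$ because $N\geq1$. So (3) follows from (\ref{eq:close}).
\end{proof}

\section{The linearization theorem}

In this section $\g$ is compact semisimple, and $G$ is the corresponding simply connected group. We identify $\g^*$ with $\R^n$ so that $G$ acts orthogonally. The tubes $T_w:=T(1,w)$ are then $G$-invariant, and $|\cdot|_w$ denotes the supremum norm on $T_w$.

Multivector fields are cochains of $\g$ with values in functions, on which $\g$ acts through the bracket of $\pi_{\g}$. Let $\delta$ be the Chevalley--Eilenberg differential. For a vector field $X$, the map $\varphi=\id+X$ and a bivector $\rho$, expanding the definitions gives
\begin{align}
D\varphi\;\pi_{\g}\,D\varphi^{T}&=\pi_{\g}\circ\varphi+\delta X+DX\,\pi_{\g}\,DX^T,\label{eq:first}\\
J(\pi_{\g}+\rho)&=\delta\rho+J(\rho).\label{eq:second}
\end{align}
We invert $\delta$ by Hodge theory on $G$, as is done for groupoids in \cite{Mar14}.

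\begin{lemma}\label{lem:homotopy}
There is a linear operator $H$ of degree $-1$ on real holomorphic multivector fields on $T_w$, compatible with restriction to smaller tubes, such that $|H\rho|_w\leq C|\rho|_w$ with $C$ independent of $w$, and $\delta H+H\delta=\id$ on bivectors.
\end{lemma}
\begin{proof}
For a $q$-vector field $\rho$ and $z\in T_w$, let $\widehat\rho_z$ be the complex $q$-form on $G$ whose value at $g$, in the left trivialization, is $\rho(g^{-1}z)$. Then $d\widehat\rho_z=\widehat{(\delta\rho)}_z$, and left translation by $g$ pulls $\widehat\rho_z$ back to $\widehat\rho_{g^{-1}z}$.

Fix a bi-invariant metric, and let $\mathcal H$ be the Green operator followed by $d^*$. It commutes with translations. As $H^2(G;\R)=0$, we have $d\mathcal H+\mathcal Hd=\id$ on $2$-forms. Moreover $\mathcal H$ maps $L^p$ to $W^{1,p}$ for $1<p<\infty$, so it is bounded in the supremum norm. Define
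\[(H\rho)(z):=(\mathcal H\widehat\rho_z)(e).\]
Then $\widehat{(H\rho)}_z=\mathcal H\widehat\rho_z$, which gives the homotopy formula. Also, $(H\rho)(z)$ is the integral of $\rho(g^{-1}z)$ against a fixed finite measure on $G$ with values in real matrices. This gives the other claims.
\end{proof}

The next lemma applies to bivectors which need not be Poisson. Note that the final error depends only on the Jacobiator.

\begin{lemma}\label{lem:Newton}
There are $c,C>0$, depending only on $\pi_{\g}$, with the following property. Let $0<w\leq1$, let $\eta,\kappa>0$, and let $\sigma$ be a real holomorphic bivector on $T_w$ with
\[|\sigma-\pi_{\g}|_w\leq\eta\leq cw^2,\qquad|J(\sigma)|_w\leq\kappa.\]
Then there is a real holomorphic local diffeomorphism $\psi:T_{w/2}\to T_w$ with
\[|\psi-\id|_{w/2}\leq C\eta,\qquad|D\psi-\id|_{w/2}\leq C\eta/w,\qquad|\psi^*\sigma-\pi_{\g}|_{w/2}\leq C\kappa.\]
\end{lemma}
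\begin{proof}
We first describe one step. Let $0<s<w$ be such that $\eta/s$ is small, and put
\[\rho:=\sigma-\pi_{\g},\qquad X:=H\rho,\qquad\varphi:=\id+X.\]
Then $|X|_w\leq C\eta\leq s/2$ and, by Cauchy's estimate, $|DX|_{w-s}\leq C\eta/s\leq1/2$. So $\varphi$ is a local diffeomorphism from $T_{w-s}$ to $T_{w-s/2}$. By (\ref{eq:first}), (\ref{eq:second}) and Lemma \ref{lem:homotopy},
\[\sigma\circ\varphi-D\varphi\;\pi_{\g}\,D\varphi^T=H\big(J(\sigma)-J(\rho)\big)+(\rho\circ\varphi-\rho)-DX\,\pi_{\g}\,DX^T.\]
On $T_{w-s}$, both $J(\rho)$ and $\rho\circ\varphi-\rho$ are bounded by $C\eta^2/s$. Multiplying by $(D\varphi)^{-1}$ and its transpose, we obtain a constant $C_0$ such that
\begin{equation}\label{eq:step}
|\varphi^*\sigma-\pi_{\g}|_{w-s}\leq C_0\big(\kappa+\eta^2/s^2\big).
\end{equation}

We iterate this step, with $s_k:=2^{-k-2}w$ and $\eta_k:=4^{-k}\eta$. Suppose that $\psi_k=\varphi_0\circ\dots\circ\varphi_{k-1}$ has been constructed on the tube of width $w-\sum_{i<k}s_i>w/2$, and that $|\psi_k^*\sigma-\pi_{\g}|\leq\eta_k$ there; we start with $\psi_0=\id$. Then
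\[|\psi_k-\id|\leq C\sum_i\eta_i\leq C'\eta,\qquad|D\psi_k-\id|\leq\exp\Big(C\sum_i\eta_i/s_i\Big)-1\leq C'\eta/w.\]
For $c$ small, it follows that $J(\psi_k^*\sigma)=\psi_k^*J(\sigma)$ is bounded by $2\kappa$. If $\eta_k<16C_0\kappa$, we stop and take $\psi:=\psi_k$. Otherwise we perform another step, which is possible because $\eta_k/s_k^2\leq16c$. By (\ref{eq:step}), the new error is at most
\[C_0(2\kappa+16c\,\eta_k)\leq\eta_k/8+\eta_k/8=\eta_{k+1},\]
provided that $128\,cC_0\leq1$. Since $\kappa>0$, the process stops.
\end{proof}

\begin{proof}[Proof of Theorem 2]
In local coordinates, $\pi=\pi_{\g}+a$, where $a$ vanishes to second order at $0$. A dilation replaces $a(x)$ by $a(tx)/t$. As $a$, $Da$ and $D^2a$ are of class $\E_M$, taking $t$ small achieves (\ref{eq:small}) for any prescribed $\varepsilon$. The constants below do not depend on $\varepsilon$ or on $j$. With the notation of Lemma \ref{lem:approx}, put
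\[w_j:=2^{-j-1}w_*,\qquad\pi_j:=\pi_{\g}+a_{2w_j},\qquad\kappa_j:=\varepsilon h(2Kw_j)\qquad(j\geq0),\]
and $\kappa_{-1}:=\varepsilon$. Since $h(w)\leq M_2w^2$, we have
\begin{equation}\label{eq:kappa}
\kappa_{j-1}\leq C\varepsilon w_j^2,\qquad j\geq0.
\end{equation}

We construct real holomorphic maps $F_j:T_{w_j}\to\C^n$ such that
\begin{equation}\label{eq:ind}
|F_j-\id|_{w_j}\leq\tfrac12,\qquad|DF_j-\id|_{w_j}\leq\tfrac12,\qquad|F_j^*\pi_j-\pi_{\g}|_{w_j}\leq C_1\kappa_{j-1}.
\end{equation}
Since $F_j$ is real, the first two bounds imply $F_j(T_{w_j})\subset T(2,2w_j)$, so the pullback is defined. By Lemma \ref{lem:approx}(1), we may start with $F_0=\id$.

Suppose $F_j$ is given. Lemma \ref{lem:approx}(3) yields $|J(F_j^*\pi_j)|_{w_j}\leq C\kappa_j$. By (\ref{eq:kappa}), if $\varepsilon$ is small then Lemma \ref{lem:Newton} applies to $F_j^*\pi_j$ with $\eta=C_1\kappa_{j-1}$. Let $\psi_j:T_{w_{j+1}}\to T_{w_j}$ be the resulting map, and put
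\[F_{j+1}:=F_j\circ\psi_j=\psi_0\circ\dots\circ\psi_j.\]
The sum $\sum_i\kappa_{i-1}/w_i$ is at most $C\varepsilon$, so the first two bounds in (\ref{eq:ind}) hold for $F_{j+1}$ when $\varepsilon$ is small. For the third, write
\[F_{j+1}^*\pi_{j+1}-\pi_{\g}=\big(\psi_j^*F_j^*\pi_j-\pi_{\g}\big)+F_{j+1}^*(\pi_{j+1}-\pi_j).\]
By Lemmas \ref{lem:Newton} and \ref{lem:approx}(2), both terms are bounded by $C\kappa_j$, with $C$ independent of $C_1$. So the induction closes if we choose first $C_1$ and then $\varepsilon$.

For $j\geq1$ and every $k\geq0$, the definition of $h$ gives
\[|F_{j+1}-F_j|_{w_{j+1}}\leq C\kappa_{j-1}\leq CM_{k+1}(4Kw_j)^{k+1}.\]
Cauchy's estimates and $M_{k+1}\leq A^{k+1}M_k$ then yield
\[\|D^k(F_{j+1}-F_j)\|\leq C^{k+1}k!M_k\,w_j\quad\text{on }\B_1.\]
As $F_1$ is analytic and $\sum_jw_j<\infty$, the $F_j$ converge on $\B_1$, with all derivatives, to a map $F$ of class $\E_M$. By (\ref{eq:ind}) and Lemma \ref{lem:approx}(1), $F$ is a diffeomorphism onto its image and $F^*\pi=\pi_{\g}$. The contraction $\id-F$ has a fixed point $x\in\B_{1/2}$, and $F(x)=0$. Hence $\pi_{\g}(x)=0$, which forces $x=0$. The inverse of $F$ is the required linearization.
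\end{proof}

\section{Gauge transformations of the linear model}

Now $\g$ is any real semisimple Lie algebra, of rank $r$, with adjoint group $G$. We identify $\g^*$ with $\g$ by the Killing form $B$, take gradients with respect to $B$, and write $Q(x):=B(x,x)$. The leaves of $\pi_{\g}$ are the adjoint orbits, with the symplectic forms
\[\omega_x([X,x],[Y,x])=B(x,[X,Y]).\]

We recall some invariant theory \cite{Kos}. The invariant polynomials on $\g$ are freely generated by homogeneous ones $p_1,\dots,p_r$, of degrees $d_1,\dots,d_r$. Let $p:\g\to\R^r$ be the map they define. The discriminant $\D$ is the invariant polynomial determined by
\[\det(t-\ad_x)=t^r\big(\D(x)+t\,\chi_x(t)\big),\]
where $\chi_x(t)$ is polynomial in $x$ and $t$. The regular semisimple elements form the dense open set $\g^{\rs}=\{\D\neq0\}$. For $x\in\g^{\rs}$, the centralizer $\g_x$ is a Cartan subalgebra with basis $\nabla p_1(x),\dots,\nabla p_r(x)$, and the tangent space to the orbit is $\ker d_xp$. Two points of $\g^{\rs}$ with the same image under $p$ are conjugate by an inner automorphism of $\g_{\C}$.

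\begin{definition}\rm
A $2$-form $\beta$ around $0\in\g$ is \textbf{leafwise closed} if
\[d\beta\wedge dp_1\wedge\dots\wedge dp_r=0.\]
Its \textbf{gauge transform} is the germ of bivector $\pi^{\beta}$ at $0$ given by
\[(\pi^{\beta})^{\sharp}:=\pi_{\g}^{\sharp}\circ(\id+\beta^{\flat}\circ\pi_{\g}^{\sharp})^{-1},\]
where $\pi^{\sharp}\xi=\pi(\xi,\cdot)$ and $\beta^{\flat}u=\beta(\cdot,u)$.
\end{definition}

For closed forms this is the operation of \cite{SW}. On $\g^{\rs}$, the bivector $\pi^{\beta}$ is tangent to the orbits, and on each of them it is the inverse of the closed form $\omega+\beta$. By density, $\pi^{\beta}$ is Poisson, and it does not change when we add to $\beta$ a form $\sum_idp_i\wedge\gamma_i$. Its linear part is $\pi_{\g}$.

To produce leafwise closed forms, put $R_x:=\chi_x(\ad_x)$ and define the polynomial $2$-forms
\[(\sigma_i)_x(u,v):=B\big(\nabla p_i(x),[R_xu,R_xv]\big).\]
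For $f=(f_1,\dots,f_r)$ defined on an open subset of $\R^r$, set
\[\sigma_f:=\sum_i(f_i\circ p)\,\sigma_i,\qquad\Xi_f:=\D^2\sum_i(f_i\circ p)\,\nabla p_i.\]
The map $\Xi_f$ is $G$-equivariant. For $x\in\g^{\rs}$ and $X\in[\g,x]$, the Cayley--Hamilton theorem gives $R_x[X,x]=\D(x)X$. Since $\g=\g_x\oplus[\g,x]$ and $\g_x$ is abelian, we obtain
\begin{equation}\label{eq:sigma}
\sigma_f([X,x],[Y,x])=B\big(\Xi_f(x),[X,Y]\big),\qquad X,Y\in\g.
\end{equation}
Thus, on the orbit of $x$, the form $\sigma_f$ is the pullback by $\Xi_f$ of the symplectic form of the orbit of $\Xi_f(x)$. In particular it is leafwise closed.

For the corresponding gauge transforms, the Casimir function $Q$ of a linearizing chart can be computed:

\begin{lemma}\label{lem:Casimir}
Let $f:\R^r\to\R^r$ be smooth, and let $\alpha,\gamma_1,\dots,\gamma_r$ be smooth $1$-forms on $\g$. Let $\beta$ be a leafwise closed $2$-form with the same Taylor series at $0$ as
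\[\widetilde\beta:=\sigma_f-d\alpha-\sum_idp_i\wedge\gamma_i.\]
If $\Phi$ is a germ of smooth diffeomorphism of $(\g,0)$ with $\Phi_*\pi^{\beta}=\pi_{\g}$, then $Q\circ\Phi$ and $Q\circ(\id+\Xi_f)$ have the same Taylor series at $0$.
\end{lemma}
\begin{proof}
The equivariant map $S:=\id+\Xi_f$ is tangent to the identity at $0$. By (\ref{eq:sigma}), it pulls the forms $\omega$ back to $\omega+\sigma_f$, so $S_*\pi^{\sigma_f}=\pi_{\g}$.

Next, consider $\pi_t:=\pi^{\sigma_f-t\,d\alpha}$ for $t\in[0,1]$. By the Moser lemma for gauge transformations (see \cite[\S3]{FrMar}), this path is trivialized by the flow of $\pi_t^{\sharp}\alpha$, taken with the appropriate sign. The flow fixes $0$ and moves points inside their orbits. Since $\pi_1=\pi^{\widetilde\beta}$, we get a germ $\phi$ which preserves invariant functions and satisfies $\phi_*\pi^{\widetilde\beta}=\pi^{\sigma_f}$. Hence $\Psi:=S\circ\phi$ linearizes $\pi^{\widetilde\beta}$, and $Q\circ\Psi=Q\circ S$.

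The Taylor series $F$ of $\Phi\circ\Psi^{-1}$ is a formal automorphism of $\pi_{\g}$, and it remains to see that $Q\circ F=Q$. The linear part of $F$ is an automorphism of $\g$, which preserves $Q$. So we may assume that $F=\id+F_k+\cdots$, with $F_k$ homogeneous of degree $k\geq2$. Then $F_k$ is a Poisson vector field, and by Whitehead's lemma it is Hamiltonian. Composing $F$ with the flow of $-F_k$ increases $k$ and does not change $Q\circ F$. Therefore $Q\circ F-Q$ vanishes to every order.
\end{proof}

Let $x\in\g^{\rs}$, and let $\nu$ run over the roots of $\g_{\C}$ with respect to $(\g_x)_{\C}$. The \textbf{hyperbolic part} of $x$ is the element $x_{\hyp}\in\g_x$ determined by
\[\nu(x_{\hyp})=\re\nu(x)\quad\text{for all }\nu.\]
Taking real parts in the formula $B(Y,X)=\sum_{\nu}\nu(Y)\nu(X)$, we get
\begin{equation}\label{eq:hyp}
B(x_{\hyp},X)=\sum_{\nu}\re\nu(x)\re\nu(X),\qquad X\in\g_x.
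\end{equation}
The hyperbolic part contributes no periods on the real orbits:

\begin{lemma}\label{lem:exact}
There is an analytic $1$-form $\vartheta$ on $\g^{\rs}$ such that
\[d\vartheta([X,x],[Y,x])=B(x_{\hyp},[X,Y]).\]
\end{lemma}
\begin{proof}
Fix a Hermitian product on $\g_{\C}$, and let $e_{\nu}$ be unit root vectors for $(\g_x)_{\C}$. On vectors tangent to the orbits, define
\[\vartheta_x([X,x]):=\sum_{\nu}\re\nu(x)\,\re\langle[X,e_{\nu}],e_{\nu}\rangle-B(x_{\hyp},X).\]
The right-hand side does not depend on the choice of the $e_{\nu}$, and it vanishes for $X\in\g_x$ by (\ref{eq:hyp}). So $\vartheta$ is well defined. It is analytic, since locally the roots and root lines depend analytically on $x$. We extend it to all vectors by Euclidean orthogonal projection onto $\ker dp$.

Let $\theta$ be the left Maurer--Cartan form of $G$. The pullback of $\vartheta$ by $g\mapsto\Ad_gx$ is
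\[d\Big(\sum_{\nu}\re\nu(x)\log\|\Ad_ge_{\nu}\|\Big)-B(x_{\hyp},\theta).\]
At the identity, the differential of this form is $(X,Y)\mapsto B(x_{\hyp},[X,Y])$.
\end{proof}

\section{The non-linearization theorem}

We prove Theorem 3 in a form which exhibits the obstruction.

\begin{theorem3}[Precise form]
Let $M$ be a weight sequence, and let $\g$ be noncompact semisimple. There are a leafwise closed $2$-form $\beta$ of class $\E_M$ around $0\in\g$ and a vector $\lambda\in\g$ with the following property. If $\Phi$ is a germ of smooth diffeomorphism of $(\g,0)$ with $\Phi_*\pi^{\beta}=\pi_{\g}$, then the Taylor series of
\[t\longmapsto Q(\Phi(t\lambda))\]
diverges, and its coefficients of degree greater than two are nonnegative. In particular, $\Phi$ belongs to no quasianalytic Denjoy--Carleman class.
\end{theorem3}

The last assertion follows from Lemma \ref{lem:Bang}. In the construction we shall twice prescribe the singular part of a real analytic function.

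\begin{lemma}\label{lem:Cousin}
Let $Z\subset\R^N$ be closed, let $U$ be an open neighborhood of $Z$, and let $v$ be analytic on $U\setminus Z$. There is an analytic function $\widetilde v$ on $\R^N\setminus Z$ such that $\widetilde v-v$ extends analytically to $U$.
\end{lemma}
\begin{proof}
The sheaf of real analytic functions on $\R^N$ has no first cohomology \cite{Cartan}. Apply this to the cover $\{U,\R^N\setminus Z\}$.
\end{proof}

\subsubsection*{Proof of Theorem 3}
There are four steps.

\underline{Step 1: a ray in $\g$}. Since $\g$ is noncompact, some $\ad_x$ has an eigenvalue with nonzero real part, and this is an open condition on $x$. So we can choose $\lambda\in\g^{\rs}$ with $\lambda_{\hyp}\neq0$ and with all $p_i(\lambda)\neq0$. By (\ref{eq:hyp}),
\begin{equation}\label{eq:positive}
B(\lambda,\lambda_{\hyp})=Q(\lambda_{\hyp})>0.
\end{equation}
Rescale the generators so that $p_i(\lambda)=1$, and consider the curve
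\[c(t):=p(t\lambda)=(t^{d_1},\dots,t^{d_r}).\]
Write $\lambda_{\hyp}=\D(\lambda)^2\sum_ib_i\nabla p_i(\lambda)$, and put $q_i(y):=b_i\prod_{k\neq i}y_k$ for $y\in\R^r$. The polynomial map $\Xi_q$ is homogeneous of degree $m:=2\deg\D+\sum_kd_k-1\geq2$, so
\begin{equation}\label{eq:ray}
\Xi_q(t\lambda)=t^m\lambda_{\hyp}.
\end{equation}
One of the integers $n_i:=d_i/\gcd(d_1,\dots,d_r)$ is odd, and we number the generators so that it is $n_1$. The polynomials
\[s_k(y):=y_k^{n_1}-y_1^{n_k},\qquad 2\leq k\leq r,\]
vanish along the curve $c$.

\underline{Step 2: a pole in the hyperbolic direction}. Fix $\tau>0$. As $n_1$ is odd, the only real zero of
\[\ell(y):=(1-y_1/\tau^{d_1})^2+\sum_{k\geq2}s_k(y)^2\]
is $c(\tau)$. The map $p$ sends a neighborhood of $\tau\lambda$ in $\g_{\lambda}\cap\g^{\rs}$ diffeomorphically onto a neighborhood $W$ of $c(\tau)$. We take $W$ to be a box in the analytic coordinates $t:=y_1^{1/d_1},s_2,\dots,s_r$. Put
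\[U:=p^{-1}(W)\subset\g^{\rs},\qquad Z:=p^{-1}(c(\tau)).\]

On $\g_{\lambda}$ the hyperbolic part is a linear function. So there is an analytic map $g:W\to\R^r$ such that
\begin{equation}\label{eq:g}
\Xi_g(x)=x_{\hyp}
\end{equation}
for $x$ in the chosen neighborhood in $\g_{\lambda}$. Every point of $U$ is conjugate to such a point by an inner automorphism of $\g_{\C}$, and both sides of (\ref{eq:g}) respect this conjugation. Hence (\ref{eq:g}) holds on all of $U$.

By (\ref{eq:ray}) and (\ref{eq:g}), the function $t^{m-1}g_i-q_i$ vanishes where $s_2=\dots=s_r=0$. Therefore
\[t^{m-1}g_i-q_i=\sum_{k\geq2}s_kv_{ik},\]
with $v_{ik}$ analytic on $W$. By Lemma \ref{lem:Cousin}, there are analytic functions $u_{ik}$ on $\R^r\setminus\{c(\tau)\}$ such that $u_{ik}-v_{ik}/\ell$ extends analytically to $W$. Define
\[f^{\tau}_i:=q_i/\ell+\sum_{k\geq2}s_ku_{ik},\qquad\zeta:=t^{m-1}/\ell.\]
The map $f^{\tau}$ is analytic on $\R^r\setminus\{c(\tau)\}$, and $f^{\tau}-\zeta g$ extends analytically to $W$. Moreover, (\ref{eq:ray}) gives
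\begin{equation}\label{eq:pole}
\Xi_{f^{\tau}}(t\lambda)=\frac{t^m}{\big(1-(t/\tau)^{d_1}\big)^2}\,\lambda_{\hyp},\qquad|t|<\tau.
\end{equation}

\underline{Step 3: removing the pole from the $2$-form}. The form $\sigma_{f^{\tau}}$ is analytic on $\g\setminus Z$, and $\sigma_{f^{\tau}}-(\zeta\circ p)\sigma_g$ extends analytically to $U$. By (\ref{eq:sigma}), (\ref{eq:g}) and Lemma \ref{lem:exact}, the form $\sigma_g-d\vartheta$ vanishes on $\ker dp$. Since $p$ is a submersion on $U$, splitting off $\ker dp$ orthogonally gives analytic $1$-forms $\xi_i$ on $U$ with
\[\sigma_g=d\vartheta+\sum_idp_i\wedge\xi_i.\]
So on $U\setminus Z$ we have
\[(\zeta\circ p)\sigma_g=d\alpha'+\sum_idp_i\wedge\gamma_i',\]
where $\alpha':=(\zeta\circ p)\vartheta$ and $\gamma_i':=(\zeta\circ p)\xi_i-(\partial_{y_i}\zeta\circ p)\vartheta$. Apply Lemma \ref{lem:Cousin} to the coefficients of these forms. We obtain analytic $1$-forms $\alpha^{\tau}$ and $\gamma_i^{\tau}$ on $\g\setminus Z$ such that $\alpha^{\tau}-\alpha'$ and $\gamma_i^{\tau}-\gamma_i'$ extend analytically to $U$. Consequently
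\[\beta^{\tau}:=\sigma_{f^{\tau}}-d\alpha^{\tau}-\sum_idp_i\wedge\gamma_i^{\tau}\]
extends to an analytic $2$-form on \emph{all} of $\g$. It is leafwise closed off $Z$, hence everywhere.

\underline{Step 4: accumulating the poles}. Because $M_k^{1/k}\to\infty$, the norm
\[\|\beta\|_M:=\sup_{k\geq0}\,\sup_{\B_1}\frac{\|D^k\beta\|}{k!M_k}\]
is finite for every form which is analytic around $\B_1$. Let $\tau_j:=1/j$. Note that $f^{\tau_j}$, $\alpha^{\tau_j}$ and $\gamma_i^{\tau_j}$ are analytic near the origin. Choose $\varepsilon_j>0$ so small that the number $\varepsilon_j\|\beta^{\tau_j}\|_M$, and all Taylor coefficients at $0$ of order at most $j$ of $\varepsilon_jf^{\tau_j}$, $\varepsilon_j\alpha^{\tau_j}$ and $\varepsilon_j\gamma_i^{\tau_j}$, are bounded by $2^{-j}$. Then
\[\beta:=\sum_{j\geq1}\varepsilon_j\beta^{\tau_j}\]
is leafwise closed and of class $\E_M$ in the unit ball. So $\pi^{\beta}$ is a Poisson germ of class $\E_M$ with linear part $\pi_{\g}$.

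As formal power series at the origin, the sums $\sum_j\varepsilon_jf^{\tau_j}$, $\sum_j\varepsilon_j\alpha^{\tau_j}$ and $\sum_j\varepsilon_j\gamma_i^{\tau_j}$ converge coefficient by coefficient. By Borel's lemma, they are the Taylor series of smooth $f$, $\alpha$ and $\gamma_i$, and these satisfy the hypothesis of Lemma \ref{lem:Casimir}. By (\ref{eq:pole}), the Taylor series of $\Xi_f(t\lambda)$ is $u(t)\lambda_{\hyp}$, where
\[u(t)=\sum_{k\geq0}(k+1)\Big(\sum_{j\geq1}\varepsilon_j\,j^{\,kd_1}\Big)t^{m+kd_1}.\]
This series has nonnegative coefficients. Its radius of convergence is at most $1/j$ for every $j$, so it diverges. By Lemma \ref{lem:Casimir} and (\ref{eq:positive}), for any linearization $\Phi$ the Taylor series of $Q(\Phi(t\lambda))$ is
\[Q\big(t\lambda+u(t)\lambda_{\hyp}\big)=Q(\lambda)\,t^2+Q(\lambda_{\hyp})\big(2t\,u(t)+u(t)^2\big).\]
It diverges, and its coefficients of degree greater than two are nonnegative.\qed

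\medskip

Theorem 1 follows: compact semisimple Lie algebras are nondegenerate by Theorem 2, and in a quasianalytic class the noncompact ones are degenerate by Theorem 3.

\section{Applications: the scope of Conn's theorems}

Theorem 2 yields a normal form at points of any rank. Recall that the isotropy algebra at such a point is that of the transverse Poisson structure.

\begin{corollary}
Let $\pi$ be a Poisson structure of class $\E_M$ whose isotropy algebra $\g$ at a point $x$ is compact semisimple. There are coordinates $(u,v,y)$ of class $\E_M$ centered at $x$ in which
\[\pi=\sum_i\frac{\partial}{\partial u_i}\wedge\frac{\partial}{\partial v_i}+\pi_{\g}(y).\]
\end{corollary}
\begin{proof}
The proof of the splitting theorem in \cite{Wein83} uses only derivatives, flows and inverse maps, so it can be carried out in $\E_M$. Apply Theorem 2 to the transverse factor.
\end{proof}

Thus Conn's smooth theorem holds in every class $\E_M$. His analytic theorem holds in none:

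\begin{corollary}\label{cor:analytic}
For every weight sequence $M$, the Lie algebra $\mathfrak{sl}_2(\R)$ is degenerate in the class $\E_M$.
\end{corollary}
\begin{proof}
If $\E_M$ is quasianalytic, this is a case of Theorem 1. Otherwise, Weinstein's smooth counterexample \cite{Wein83} can be built inside the class. On $\R^3$, let $q:=x^2+y^2-z^2$ and let $\theta$ be the angle in the $(x,y)$-plane. A non-quasianalytic class contains bump functions $\chi$ with $\sup_k\sup|\chi^{(k)}|/(s^kk!M_k)<\infty$ for all $s>0$ (see \cite{Rainer}). Take such functions $\chi_j\geq0$, supported in disjoint intervals of $(0,\infty)$ which tend to $0$. Each form $\chi_j(q)d\theta$ has finite norm $\|\cdot\|_M$. So for small $\varepsilon_j>0$, the integrable $1$-form
\[dq+\sum_j\varepsilon_j\chi_j(q)\,d\theta\]
is of class $\E_M$ near $0$. Its contraction with $\partial_x\wedge\partial_y\wedge\partial_z$ is a Poisson structure with isotropy $\mathfrak{sl}_2(\R)$. If $b$ is a boundary point of $\{\chi_j>0\}$, the circle $\{z=0,\ q=b\}$ lies in a leaf and has nontrivial holonomy. These circles come arbitrarily close to $0$, whereas the two-dimensional leaves of the linear structure have no holonomy.
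\end{proof}

\end{document}
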